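\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,textwidth=5.90in,textheight=8.40in,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\HH}{\mathbb H}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\dwp}{d_{\WP}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\diam}{\operatorname{diam}_{\WP}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dA}{\,dA}

\title[Weil--Petersson diameter by counting]
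{A counting proof of the Weil--Petersson diameter bound for large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G15, 30F60, 05C30}
\keywords{Weil--Petersson metric, moduli space, diameter, cubic graphs}

\begin{document}
\begin{abstract}
We give a short proof of Wu's theorem that
$\diam(\M_{g,n})\geq c\sqrt g\log g$ for large $g$. A path of length $L$
in $\M_g$ is converted into $O(g+\sqrt g\,L)$ local moves on graphs of
bounded degree, and the theorem follows by counting cubic graphs. The
proof uses neither the curvature nor the volume of moduli space, and the
bound is uniform in $n$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\M_{g,n}$ denote the moduli space of hyperbolic surfaces with genus
$g$ and $n$ cusps, and $\T_{g,n}$ the corresponding Teichm\"uller space.
We drop the index $n$ when it is zero. The Weil--Petersson metric on
$\T_{g,n}$ induces a distance $\dwp$ on $\M_{g,n}$, which has finite
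diameter. The purpose of this paper is to give an elementary proof of
the following lower bound.

\begin{theorem}\label{thm:main}
There are universal constants $c,C>0$ such that
\[
 \diam(\M_{g,n})\geq c\sqrt g\log g-C\sqrt g
\]
for all $g\geq3$ and $n\geq0$. In particular, for each $n\geq0$,
\begin{equation}\label{eq:liminf}
 \liminf_{g\to\infty}\frac{\diam(\M_{g,n})}{\sqrt g\log g}\geq c.
\end{equation}
\end{theorem}

\begin{remark}
Assertion \eqref{eq:liminf} is the main theorem of Wu
\cite[Theorem~1.1]{Wu26}. For fixed $n$ its order is sharp, by the upper
bound of Cavendish--Parlier \cite[Theorem~1.2]{CP}. Wu also computes an
admissible value of $c$, namely $1/(454\sqrt6)$. Our constant is
effective but far smaller, and we do not compute it.
\end{remark}

Cavendish--Parlier \cite{CP} proved a lower bound of order $\sqrt g$.
They also showed that volume comparison would supply the missing
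logarithm, given control of minimizing geodesics in the thin part of
$\M_g$. Wu \cite{Wu26} made volume comparison work by bounding the
integral of the Ricci curvature along such geodesics. His proof uses the
curvature tensor, Wolpert's Hessian formula \cite{W08}, Fourier analysis
on collars, twist deformations, and Mirzakhani's volume estimates
\cite{Mir13}.

A discrete form of volume comparison goes back to
Sleator--Tarjan--Thurston \cite{STT}, who bounded the number of graphs
that can be reached by a given number of local moves. Their method gives
the lower bound $g\log g$ for the diameter of the space of cubic graphs
under Whitehead moves \cite[Appendix]{RT}; see \cite{DP} for flips of
triangulations. To apply it here, one has to bound a number of moves by
Weil--Petersson length. Brock \cite{Brock} did this for pants moves, with
constants depending on the genus. Our contribution is such a bound, for
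more flexible moves, with the right dependence on the genus.

\subsection*{Strategy for Theorem~\ref{thm:main}}
All graphs are finite and simple. Let $N$ be a nonempty set of vertices
that spans a connected subgraph of a graph. An \emph{insertion} at $N$
adds a new vertex $w$, joins it to every vertex of $N$, and erases some
(possibly none) of the edges with both ends in $N$. A \emph{deletion} is
the inverse of an insertion. Either operation is called a
\emph{$D$-move} if all degrees are at most $D$ both before and after it.
Its \emph{support} is $N\cup\{w\}$.

Given a connected cubic graph $\Gamma$ with $2g-2$ vertices, take for
each vertex a hyperbolic pair of pants with three cuffs of length $1$.
Gluing along the edges of $\Gamma$, with any twists, gives a surface
$X_\Gamma\in\M_g$. The geometric part of the proof is the next statement.

\begin{theorem}\label{thm:moves}
There are universal constants $C$ and $D$ with the following property.
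If $\Gamma$ and $\Gamma'$ are connected cubic graphs with $2g-2$
vertices, then $\Gamma$ can be turned into a copy of $\Gamma'$ by a
sequence of $D$-moves of length at most
\[
 C\bigl(g+\sqrt g\,\dwp(X_\Gamma,X_{\Gamma'})\bigr).
\]
\end{theorem}

The combinatorial part is a version of the theorem of \cite{STT}, which
we prove in full.

\begin{theorem}\label{thm:count}
For each $D$ there is a constant $K$ such that, starting from a graph
with $v$ vertices, sequences of $D$-moves of length at most $m$ reach at
most $K^{v+m}$ isomorphism classes of graphs.
\end{theorem}

There are at least $\exp(g\log g-Cg)$ connected cubic graphs with $2g-2$
vertices. Some pair therefore requires on the order of $g\log g$ moves,
and Theorem~\ref{thm:moves} gives the result for closed surfaces. The
punctured case follows from the Schwarz lemma.

\subsection*{Strategy for Theorem~\ref{thm:moves}}
We view a path in $\M_g$ as a family of hyperbolic metrics on one
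surface, as in \cite{RuT,Wu20}. We cover the thick part of the surface
by small discs, and leave each disc in place until the metric on it may
have changed by a factor of $2$. Updating a net only when necessary is
an idea from computational geometry; see \cite{GGN,CMP}. By the mean
value inequality, $O(\sqrt g\,L)$ discs are discarded along a path of
length $L$.

Two discs are adjacent if they meet, or if they can be joined through
the uncovered region. Thus the adjacency graph records which discs face
each other across a thin collar, but it records neither the length nor
the twist of the collar. Since collars have bounded area, the graph has
bounded degree. This is why the path may go arbitrarily deep into the
thin part of $\M_g$.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} lists the classical facts that we use.
Section~\ref{sec:nets} introduces nets and their graphs on a single
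surface. Theorems~\ref{thm:moves}, \ref{thm:count} and \ref{thm:main}
are proved in Sections~\ref{sec:path}, \ref{sec:count} and
\ref{sec:diameter}, respectively.

\section{Notation and geometric background}\label{sec:prelim}

Let $S$ be a closed oriented surface of genus $g\geq3$. Every hyperbolic
metric on $S$ has area $4\pi(g-1)$. We write $B(x,s)$ and
$\overline B(x,s)$ for open and closed balls, and $C$ for positive
universal constants, not necessarily the same at each occurrence.

\subsection{The Weil--Petersson metric}
Let $X\in\T_{g,n}$ have hyperbolic metric $\rho|dz|^2$ and area form
$dA$. A tangent vector $\xi$ at $X$ is a class of bounded Beltrami
differentials, and
\begin{equation}\label{eq:norm}
 \norm{\xi}_{\WP}^2=\min_{\mu\in\xi}\int_X|\mu|^2\dA.
\end{equation}
The minimum is attained by the \emph{harmonic} representative
$\mu=\overline\varphi/\rho$, where $\varphi\,dz^2$ is a holomorphic
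quadratic differential. The lift of a harmonic $\mu$ to the hyperbolic
plane $\HH$ satisfies
\begin{equation}\label{eq:mean}
 |\mu(z)|\leq C\int_{B(z,1)}|\mu|\dA\qquad(z\in\HH).
\end{equation}
Indeed, in the disc model centered at $z$ we have
$|\mu(0)|=|\varphi(0)|/4$ and $|\mu|\dA=|\varphi|\,dx\,dy$, so
\eqref{eq:mean} is the mean value inequality for $\varphi$.

Every smooth path $\gamma:[0,1]\to\T_g$ is represented by a smooth
family of hyperbolic metrics $h_t$ on $S$ with
$\partial_th_t=2\operatorname{Re}(\varphi_t\,dz^2)$, where
$\mu_t=\overline{\varphi_t}/\rho_t$ is the harmonic representative of
$\dot\gamma(t)$. This is the horizontal lift of $\gamma$; see
\cite[Chapters~1 and~2]{Tromba}. (For an arbitrary smooth lift,
$\partial_th_t$ has an additional Lie derivative term, which is removed
by pulling back by an isotopy.) Hence every nonzero $u\in T_xS$
satisfies
\begin{equation}\label{eq:stretch}
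 \bigl|\partial_t\log|u|_{h_t}\bigr|\leq|\mu_t(x)|.
\end{equation}

\subsection{Collars}
On a closed hyperbolic surface, the injectivity radius $\inj(x)$ is half
the length of a shortest noncontractible loop based at $x$. It is a
$1$-Lipschitz function of $x$. We use the collar theorem in the following
form \cite[Theorems~4.1.1 and~4.1.6]{Buser}. The simple closed geodesics
of length $\ell\leq2\operatorname{arcsinh}1$ have pairwise disjoint
closed collars, of area $2\ell/\sinh(\ell/2)\leq4$, and
$\inj>\operatorname{arcsinh}1>1/2$ outside these collars. Consequently,
\begin{equation}\label{eq:thin}
 \text{each component of $\{\inj\leq1/2\}$ has area at most $4$.}
\end{equation}
On $X_\Gamma$, every simple closed geodesic other than a cuff crosses a
cuff, and so is longer than $2\operatorname{arcsinh}1>1$. Since a
shortest closed geodesic is simple,
\begin{equation}\label{eq:thick}
 \inj\geq1/2\quad\text{everywhere on }X_\Gamma.
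\end{equation}

\section{Nets and their graphs}\label{sec:nets}

\subsection{The graph of a family}
Let $\cU$ be a nonempty finite family of nonempty, closed,
path-connected subsets of $S$. A \emph{$\cU$-link} is a path
$p:[a,b]\to S$ such that $p((a,b))$ meets no member of $\cU$. We allow
$a=b$. The graph $G(\cU)$ has vertex set $\cU$, and two distinct members
are adjacent if some $\cU$-link starts in one and ends in the other.
Members that intersect are thus adjacent, and there are no other edges
if $\cU$ covers $S$. In particular, the family $\cP_\Gamma$ of closed
pairs of pants of $X_\Gamma$ has $G(\cP_\Gamma)=\Gamma$.

\begin{lemma}\label{lem:insertion}
If $\cU^+$ is obtained from $\cU$ by adding one more such set $W$, then
$G(\cU^+)$ is obtained from $G(\cU)$ by an insertion.
\end{lemma}

\begin{proof}
A path that meets two closed sets $E$ and $F$ has a subpath joining them
whose interior avoids $E\cup F$: take a closest pair of times at which
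it lies in $E$ and in $F$. Applied to a path from $W$ to $\bigcup\cU$,
this shows that the set $N$ of neighbors of $W$ in $G(\cU^+)$ is
nonempty.

Every $\cU^+$-link is a $\cU$-link, so no edge is created between
members of $\cU$. If an edge $UV$ is lost, then a $\cU$-link from $U$ to
$V$ visits $W$. Its portions up to the first visit and from the last
visit are $\cU^+$-links, so $U,V\in N$.

It remains to show that $N$ spans a connected subgraph of $G(\cU)$.
Split $N$ into nonempty sets $N_1$ and $N_2$. Form a path $p$ by
following a $\cU^+$-link from a member of $N_1$ to $W$, then a path in
$W$, and then a $\cU^+$-link to a member of $N_2$. A member of $\cU$
that meets $p$ either meets $W$ or contains an endpoint of $p$, and in
both cases it belongs to $N$. The first observation, with
$E=\bigcup N_1$ and $F=\bigcup N_2$, now gives a subpath of $p$ that is
a $\cU$-link between a member of $N_1$ and a member of $N_2$.
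\end{proof}

\subsection{Nets}
Fix $r=1/20$. A \emph{net} on a hyperbolic surface $X=(S,h)$ is a finite
family $\cU$ of closed topological discs $U$, each with a chosen center
$x_U$, such that
\begin{enumerate}
\item[(N1)] $B(x_U,r/4)\subset U\subset\overline B(x_U,4r)$ for all
 $U\in\cU$;
\item[(N2)] the centers of distinct members are at least $r/4$ apart;
\item[(N3)] every point with $\inj>2r$ lies in a member of $\cU$.
\end{enumerate}
A net is nonempty by (N3) and \eqref{eq:thin}.

\begin{lemma}\label{lem:sum}
If $\cU$ is a net on $X$, then $|\cU|\leq Cg$, and every harmonic
Beltrami differential $\mu$ on $X$ satisfies
\[
 \sum_{U\in\cU}\max_U|\mu|\leq C\sqrt g\,\norm{\mu}_{\WP}.
\]
\end{lemma}

\begin{proof}
A loop at $x_U$ of length less than $r/2$ stays in the disc $U$, so
$\inj(x_U)\geq r/4$. The balls $B(x_U,r/8)$ are therefore embedded, and
they are disjoint by (N2). Comparing areas gives $|\cU|\leq Cg$.

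Let $\Lambda\subset\HH$ be the set of all lifts of all centers. The
balls of radius $r/8$ about its points are disjoint, so a ball of radius
$2$ contains at most $C$ points of $\Lambda$. Choose a lift
$\tilde x_U$ of each center and a fundamental domain $F$ for $X$. Each
point of $U$ has a lift within distance $4r<1$ of $\tilde x_U$. By
\eqref{eq:mean},
\begin{align*}
 \sum_{U\in\cU}\max_U|\mu|
 &\leq C\sum_{U\in\cU}\int_{B(\tilde x_U,2)}|\mu|\dA\\
 &=C\int_F\#\bigl(\Lambda\cap B(z,2)\bigr)\,|\mu(z)|\dA(z)
 \leq C\int_X|\mu|\dA.
\end{align*}
By Cauchy--Schwarz, the last integral is at most
$\sqrt{4\pi(g-1)}\,\norm{\mu}_{\WP}$.
\end{proof}

\begin{lemma}\label{lem:compare}
There is a universal constant $D$ with the following property. Let $\cU$
be a net on $X$. Suppose that $\cV$ is another net on $X$, or that
$X=X_\Gamma$ and $\cV=\cP_\Gamma$. Then $G(\cU)$ and $G(\cV)$ are joined
by a sequence of $D$-moves of length
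$|\cV\setminus\cU|+|\cU\setminus\cV|$.
\end{lemma}

\begin{proof}
Add the members of $\cV\setminus\cU$ one at a time, and then remove
those of $\cU\setminus\cV$ one at a time. By Lemma~\ref{lem:insertion},
it suffices to bound the degrees of $G(\cW)$ for each family $\cW$ that
occurs. Such a family contains $\cU$ or $\cV$, so it covers
$\{\inj>2r\}$.

Define the \emph{core} of a disc $U$ to be $B(x_U,r/8)$, and the core of
a pair of pants to be its interior. Each core has area at least
$\pi(r/8)^2$. Since $\cW\subset\cU\cup\cV$, no point lies in more than
two cores. It is thus enough to show that the neighbors of a given
$U\in\cW$ all lie in a set of area at most $C$.

The members of $\cW$ have universally bounded diameter. Hence those that
meet $U$ lie in a ball of bounded radius, which has bounded area. Now let
$V$ be a neighbor disjoint from $U$, and let $p$ be a $\cW$-link joining
them. The interior of $p$ is nonempty and uncovered, so $\inj\leq2r$
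along $p$. By \eqref{eq:thick} this cannot happen on $X_\Gamma$, so $U$
and $V$ are discs of diameter at most $8r$. Since $\inj$ is
$1$-Lipschitz, we get $\inj\leq10r=1/2$ on the connected set
$U\cup p\cup V$. Every such $V$ therefore lies in the component of
$\{\inj\leq1/2\}$ that contains $U$. This component has area at most $4$
by \eqref{eq:thin}.
\end{proof}

\section{Carrying a net along a path}\label{sec:path}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
Choose a smooth path $\gamma:[0,1]\to\T_g$ from a lift of $X_\Gamma$ to
a lift of $X_{\Gamma'}$, of length
$L\leq\dwp(X_\Gamma,X_{\Gamma'})+1$. Let $h_t$ and $\mu_t$ be as in
\eqref{eq:stretch}. A subscript $t$ on a ball or on $\inj$ refers to the
metric $h_t$. By compactness, there are times $0=t_0<\dots<t_k=1$ with
\begin{equation}\label{eq:steps}
 \int_{t_i}^{t_{i+1}}\max_S|\mu_t|\,dt\leq\log2\qquad(0\leq i<k).
\end{equation}
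The number $k$ will not enter the estimates.

\smallskip\noindent\emph{Step 1: the construction.}
We build families of discs $\cU_0,\dots,\cU_{k-1}$, starting from
$\cU_{-1}=\varnothing$. Each disc is a fixed subset of $S$. If $U$ is
created at time $s$, its \emph{wear} at time $t\geq s$ is
\[
 w_U(t)=\int_s^t\max_U|\mu_\tau|\,d\tau.
\]
To obtain $\cU_i$ from $\cU_{i-1}$, first discard every disc with
$w_U(t_i)>\log2$. Then, as long as some point $x$ with $\inj_{t_i}(x)>r$
is uncovered, create the disc $\overline B_{t_i}(x,r)$ with center $x$.
This stops, because the new centers are more than $r$ apart for
$h_{t_i}$.

\smallskip\noindent\emph{Step 2: $\cU_i$ is a net on $(S,h_t)$ for every
$t\in[t_i,t_{i+1}]$.}
Let $U=\overline B_s(x_U,r)$ be a member of $\cU_i$. By
\eqref{eq:steps} we have $w_U(t)\leq\log4$. By \eqref{eq:stretch}, the
$h_s$-length and the $h_t$-length of any path in $U$ then differ by a
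factor of at most $4$. So the radii of $U$ have $h_t$-length at most
$4r$, and every path from $x_U$ that leaves $U$ has $h_t$-length at
least $r/4$. This proves (N1). Of two members of $\cU_i$, the one
created later has its center outside the other, so (N2) follows from
(N1). Finally, $h_t$ and $h_{t_i}$ are $2$-bilipschitz on $S$, by
\eqref{eq:stretch} and \eqref{eq:steps}. An uncovered point therefore
has $\inj_t\leq2\inj_{t_i}\leq2r$, which is (N3).

\smallskip\noindent\emph{Step 3: the number of moves.}
Let $q$ be the total number of discarded discs. Each of them gained wear
greater than $\log2$ while it belonged to the family. By Step~2 and
Lemma~\ref{lem:sum},
\[
 q\log2
 \leq\sum_{i=0}^{k-1}\int_{t_i}^{t_{i+1}}
       \sum_{U\in\cU_i}\max_U|\mu_t|\,dt
 \leq C\sqrt g\int_0^1\norm{\mu_t}_{\WP}\,dt
 =C\sqrt g\,L.
\]
Now consider the sequence of families
\[
 \cP_\Gamma,\ \cU_0,\ \cU_1,\ \dots,\ \cU_{k-1},\ \cP_{\Gamma'}.
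\]
By Step~2, Lemma~\ref{lem:compare} applies to its consecutive pairs,
with the metrics $h_{t_0},h_{t_1},\dots,h_{t_k}$ in turn. Each of the
$q+|\cU_{k-1}|$ discs is added once and removed once, and each of the
$4g-4$ pairs of pants accounts for one move. Thus
$\Gamma=G(\cP_\Gamma)$ is turned into $\Gamma'=G(\cP_{\Gamma'})$ by a
sequence of $D$-moves of length at most
\[
 2q+2|\cU_{k-1}|+4g\leq C(g+\sqrt g\,L).
\]
The theorem follows from the choice of $L$.
\end{proof}

\section{Growth of combinatorial balls}\label{sec:count}

Recording the position of each move separately would cost a logarithmic
factor. As in \cite{STT}, we avoid this by ignoring the order of moves
that commute. The grouping into levels below is the Cartier--Foata
normal form \cite{CF}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The support of a $D$-move has at most $D+1$ vertices, and those present
before the move span a connected subgraph. Hence a given vertex of a
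graph lies in the support of at most $T$ possible $D$-moves, where $T$
depends only on $D$. (We disregard the name of the new vertex.) A move
changes only edges inside its support, and whether it can be made
depends only on the edges that meet its support. So two consecutive
moves with disjoint supports can be exchanged without changing the
result.

Consider a sequence of at most $m$ moves, in which each inserted vertex
is given a name not used before. A move has \emph{level} $1$ if its
support meets the support of no earlier move. Otherwise its level is one
more than the largest level of an earlier move whose support it meets.
If a move is immediately followed by one of lower level, their supports
are disjoint, and exchanging them changes no level. We may therefore
assume that the levels are nondecreasing.

Let $m_j$ be the number of moves of level $j$. Let $G_0$ be the initial
graph, and $G_j$ the graph after all moves of level at most $j$. The
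moves of level $j$ have disjoint supports. Each of them can thus be made
on $G_{j-1}$, and $G_j$ is determined by the set of these moves.

The moves of level $1$ form a subset of the at most $Tv$ moves on $G_0$.
For $j\geq2$, the support of a move of level $j$ contains a vertex of
$G_{j-1}$ from the support of a move of level $j-1$. Once the lower
levels are known, the moves of level $j$ therefore form a subset of a
known set of size at most $T(D+1)m_{j-1}$. For given $m_1,m_2,\dots$,
this leaves at most $2^{Tv+T(D+1)m}$ final graphs up to isomorphism.
There are $2^m$ finite sequences of positive integers with sum at most
$m$, so we may take $K=2^{T(D+1)+1}$.
\end{proof}

\section{Proof of the diameter theorem}\label{sec:diameter}

Two standard observations remain. The first is a crude count of cubic
graphs.

\begin{proposition}\label{prop:cubic}
For $g\geq3$ there are at least $\exp(g\log g-Cg)$ isomorphism classes
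of connected cubic graphs with $2g-2$ vertices.
\end{proposition}

\begin{proof}
Put $k=g-1$, and let $\sigma$ be a permutation of $\{1,\dots,k\}$ that
fixes $1$ and $k$. Take the cycle with vertices $1,2,\dots,2k$, and join
$i$ to $k+\sigma(i)$ for $1\leq i\leq k$. None of these chords is an
edge of the cycle, so we obtain a connected cubic graph $\Gamma_\sigma$.
An isomorphism from $\Gamma_\sigma$ to a given cubic graph $\Gamma$
carries the path $1,2,\dots,2k$ to a path in $\Gamma$, and this path
determines $\sigma$. There are at most $2k\cdot3^{2k}$ such paths in
$\Gamma$. The number of classes is thus at least
$(k-2)!/(2k\cdot3^{2k})\geq\exp(g\log g-Cg)$.
\end{proof}

\begin{lemma}\label{lem:punctures}
For all $n\geq0$, we have $\diam(\M_{g,n})\geq\diam(\M_g)$.
\end{lemma}

\begin{proof}
Let $f:\T_{g,n}\to\T_g$ be the map that fills in the punctures, and let
$X=f(Y)$. The Schwarz lemma, applied to the inclusion $Y\subset X$,
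gives $dA_X\leq dA_Y$. If $\mu$ is the harmonic representative of a
tangent vector $\xi$ at $Y$, then $\mu$, regarded as a Beltrami
differential on $X$, represents $df(\xi)$. By \eqref{eq:norm},
\[
 \norm{df(\xi)}_{\WP}^2\leq\int_X|\mu|^2\dA_X
 \leq\int_Y|\mu|^2\dA_Y=\norm{\xi}_{\WP}^2.
\]
So $f$ induces a $1$-Lipschitz map from $\M_{g,n}$ onto $\M_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\Delta=\diam(\M_g)$, and fix a connected cubic graph $\Gamma$ with
$2g-2$ vertices. By Theorem~\ref{thm:moves}, every other such graph is
reached from $\Gamma$, up to isomorphism, by a sequence of $D$-moves of
length at most $C(g+\sqrt g\,\Delta)$. We compare
Proposition~\ref{prop:cubic} with Theorem~\ref{thm:count} and take
logarithms. Since $D$ is universal, this gives
\[
 g\log g-Cg\leq C(g+\sqrt g\,\Delta).
\]
Hence $\Delta\geq c\sqrt g\log g-C\sqrt g$ for a universal $c>0$. By
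Lemma~\ref{lem:punctures}, the same bound holds for $\diam(\M_{g,n})$
for every $n\geq0$.
\end{proof}

\end{document}
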